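# Exact scaling relations for entanglement and coherence in (1+1)D quantum cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the correlations between the present and the past of the quantum Domany-Kinzel automaton, grown from a seed at the critical point of bond directed percolation. We prove that the $\ell_2$ coherence is of order $P_t^2/(t^2R_t)$, where $P_t$ is the survival probability of the classical process and $R_t$ is its spreading radius. The coherence exponent, so far known only from simulations, is therefore not independent. It equals $2+2\delta+1/z\simeq2.9515$, while the second-order Rényi entropy decays with the survival exponent $\delta\simeq0.1595$. We also prove that the von Neumann entanglement entropy and the relative entropy of coherence do not decay. Both are of the order of the mean particle number and diverge at least as a power of time. No scaling hypothesis enters the proofs.

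---

**Introduction.** Absorbing-state phase transitions are basic examples of criticality far from equilibrium, and directed percolation (DP) is their most common universality class. A $(1+1)D$ quantum cellular automaton (QCA) stores all trajectories of such a process in one pure state of a two-dimensional lattice [1,2]. One can then ask how strongly the latest row, the "present", is entangled with the earlier rows, the "past".

Gillman, Carollo and Lesanovsky [1] studied this question with tensor networks, for quantum versions of the Domany-Kinzel [3] and Bagnoli-Boccara-Rechtman [4] automata (QDKCA and QBBR). At criticality they found power laws $S_2\sim t^{-q_{\rm ent}}$ for the second-order Rényi entropy and $C_2\sim t^{-q_{\rm coh}}$ for the coherence. The published version of their work presents $q_{\rm coh}$ as a new exponent, specific to quantum systems. Earlier, Harada and Kawashima [5] had observed that the absorbing state governs the classical Rényi entropy. Recent studies treat the spatial entanglement of a related tensor-network state [6] and the mutual information of the quasi-stationary distribution [7]. We know of no derivation of $q_{\rm coh}$, and of no result on the present-past von Neumann entropy at criticality.

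In this work we obtain both, with proofs, at the critical point of the QDKCA simulated in Ref. [1]. Our inputs from percolation theory are the box-crossing theorem of Duminil-Copin, Tassion and Teixeira [8] and Sakai's hyperscaling estimates [9].

**$(1+1)D$ QCA and link to directed percolation.** Each site is a qubit, empty ($\circ$) or occupied ($\bullet$). We identify a configuration of a row with its set $A$ of occupied sites. Row $0$ holds one particle at the origin, and all later rows start empty. Given the configuration $A$ of row $t-1$, a controlled gate rotates site $y$ of row $t$ about the $x$ axis, through the smallest angle that occupies it with probability $p_y(A)$. The two rules are as follows.

- In the QDKCA, $p_y=0,p_1,p_2$ when $0,1,2$ of the sites $y\pm1$ are occupied.
- In the QBBR model, $p_y=0,p_1,p_2,1$ when $0,1,2,3$ of the sites $y-1,y,y+1$ are occupied.

Let $\xi_t$ be the classical automaton with the same probabilities. The gates are diagonal on their controls. After absorbing a phase into $|\bullet\rangle$, the reduced state of row $t$ therefore takes the separable form [2]

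$$
\rho_t=\sum_A \mathbb P(\xi_{t-1}=A)\,|\phi_A\rangle\langle\phi_A|,\qquad
|\phi_A\rangle=\bigotimes_y\Big(\sqrt{1-p_y(A)}\,|\circ\rangle+\sqrt{p_y(A)}\,|\bullet\rangle\Big).\tag{1}
$$

Its diagonal part $\rho_t^{\rm cl}$ is the law of $\xi_t$.

For $p_1=p$ and $p_2=p(2-p)$, the Domany-Kinzel automaton is bond DP. Its sites are the pairs $(x,t)$ with $x+t$ even, and each bond $(x,t)\to(x\pm1,t+1)$ is open independently with probability $p$. The set $\xi_t$ consists of the sites of row $t$ reached from the origin by open paths. By the *critical QDKCA* we mean this model at $p=p_c\simeq0.6447$.

The classical spreading observables are

$$
P_t=\mathbb P(\xi_t\neq\emptyset),\qquad N_t=\mathbb E|\xi_t|,\qquad R_t^2=\frac1{N_t}\,\mathbb E\sum_{x\in\xi_t}x^2 .
$$

They define the DP exponents through $P_t\sim t^{-\delta}$, $N_t\sim t^{\theta}$ and $R_t\sim t^{1/z}$, understood as limits of ratios of logarithms.

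**Scaling of temporal correlations.** Present-past entanglement is measured by the Rényi entropies $S_\alpha=(1-\alpha)^{-1}\ln{\rm Tr}\rho_t^\alpha$ and by the von Neumann entropy $S_1=S(\rho_t)$. For coherence we consider

$$
C_2={\rm Tr}\rho_t^2-{\rm Tr}(\rho_t^{\rm cl})^2,\qquad C_{\rm rel}=S(\rho_t^{\rm cl})-S(\rho_t).
$$

The first is the quantity studied in Ref. [1]. The second is the relative entropy of coherence which, unlike $C_2$, is a coherence monotone [10]. We also separate the weight of the empty row from the purity by defining $\Gamma_t$ through

$$
e^{-S_2}={\rm Tr}\rho_t^2=(1-P_t)^2+\Gamma_t,\qquad\text{so that}\quad 0\le C_2\le\Gamma_t.\tag{2}
$$

We write $f\asymp g$ if $f/g$ lies between two positive constants for all large $t$.

> **Theorem.** In the critical QDKCA,
> $$
> C_2(t)\;\asymp\;\Gamma_t\;\asymp\;\frac{P_t^2}{t^2R_t}\;\asymp\;\frac{P_t^4}{t^2N_t},\tag{3}
> $$
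> $$
> S_1(t)\;\asymp\;C_{\rm rel}(t)\;\asymp\;N_t.\tag{4}
> $$
> Moreover, there is $\kappa>0$ such that $N_t\ge t^\kappa$ for all large $t$.

The higher Rényi entropies obey a much simpler law. It is the seed version of the mechanism identified in Ref. [5].

> **Proposition.** Consider the QDKCA or the QBBR model with any $p_1>0$ and $p_2$ such that $P_t\to0$. Then $S_\alpha(t)/P_t\to\alpha/(\alpha-1)$ for every $\alpha>1$.

Both statements are proved in the Supplemental Material. Neither assumes that critical exponents exist. Whenever $\delta$ and $z$ exist, so do the quantum exponents, and

$$
q_{\rm ent}=\delta,\qquad q_{\rm coh}=2+2\delta+\frac1z=2+4\delta+\theta,\qquad S_1\sim t^\theta,\qquad C_{\rm rel}\sim t^{\theta}.\tag{5}
$$

The origin of Eq. (3) can be described simply. The empty row is coherent with another configuration only through histories that are about to die out. The probability of dying at time $t$ is of order $P_t/t$, and it is spread over about $R_t$ positions. This gives about $R_t$ matrix elements of size $P_t/(tR_t)$, whose squares add up to Eq. (3). The proof establishes these estimates and shows that the remaining matrix elements do not change the order of the sum.

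Equation (4) reflects different histories. The surviving ones have small total weight $P_t$, but carry an entropy proportional to their particle number. Since $S_\alpha$ is non-increasing in $\alpha$, the critical entanglement **diverges for every $\alpha\le1$ and vanishes for every $\alpha>1$**.

**Comparison with numerical results.** Series expansions give $\delta=0.159464$, $1/z=0.632613$ and $\theta=0.313686$ [11]. The table compares Eq. (5) with the estimates in the arXiv version of Ref. [1].

| Quantity | Eq. (5) | QDKCA [1] | QBBR [1] |
|---|---|---|---|
| $q_{\rm coh}$ | $2.9515$ | $2.96\pm0.04$ | $2.74\pm0.27$ |
| $q_{\rm ent}$ | $0.1595$ | $0.213\pm0.004$ | $0.27\pm0.07$ |
| growth exponent of $S_1$ and $C_{\rm rel}$ | $0.3137$ | not studied | not studied |

The coherence exponents agree within these errors. The supplement of Ref. [1] assigns a ten times smaller error to its QDKCA value $2.965$. Our theorem does not control finite-time corrections at that level.

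The fitted values of $q_{\rm ent}$ are not the asymptotic one, and Eq. (2) suggests why. Up to the small term $\Gamma_t$, we have $S_2=-2\ln(1-P_t)$. For a pure power law $P_t\propto t^{-\delta}$, the local exponent of this function is

$$
\delta\,\frac{P_t}{(1-P_t)\,|\ln(1-P_t)|}.
$$

As a rough estimate, extrapolating from the exact value $P_1\simeq0.874$ gives $P_{100}\simeq0.42$, and hence a local exponent of $0.21$. This is the value found in Ref. [1] by fitting over $50\le t\le200$.

**Conclusions and Outlook.** The critical temporal correlations of the QDKCA are fixed by the classical spreading observables, and the decay of $C_2$ brings no additional exponent. That decay also does not mean that the state becomes classical. Measured by the relative entropy, coherence grows as fast as the entropy of the classical process.

Several questions remain open. The Theorem is proved at the bond-DP point only. Its extension to the rest of the DP critical line and to the QBBR model is expected from universality, but for these we have proved only the Proposition. In $d$ spatial dimensions the same picture suggests $q_{\rm coh}=2+2\delta+d/z$, which we leave as a conjecture. Gates that act non-diagonally on their controls invalidate Eq. (1), and are a natural place to look for exponents with no classical counterpart.

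---

# Supplemental Material

Except in the proof of the Proposition, we work with bond DP at $p=p_c$. Time points upwards, and all times are taken large. Positive constants $c,C$ may change from line to line.

We use the reflection and time-reversal symmetries of the bonds, and two standard inequalities [12]. The FKG inequality says that increasing events are positively correlated, and likewise decreasing events. The BK inequality implies that $k$ disjoint open paths of a given kind exist with probability at most $q^k$, where $q$ is the probability that one exists.

## S1. Crossing estimates for critical directed percolation

### Known results

Let $V(m,n)$ be the probability that an open path inside $[0,m]\times[0,n]$ crosses it from bottom to top. Let $H(m,n)$ be the corresponding probability for a crossing from left to right. By Theorems 1.1 and 1.3 and Remark 2.5 of Ref. [8], there are $\epsilon_0>0$ and integers $w_n$ such that, for every fixed $K$,

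$$
P_n\le n^{-\epsilon_0},\qquad V(w_n,3n),\ H(3w_n,n)\ge c,\qquad V(Kw_n,n),\ H(w_n,Kn)\le1-c_K .\tag{S1}
$$

Theorem 1.1 of Ref. [9] and its proof give

$$
N_t\ge c\,w_tP_t^2,\qquad R_t\le Cw_t,\qquad N_t\le CR_tP_{\lfloor t/2\rfloor}^2.\tag{S2}
$$

### Consequences

The following three facts are routine. We include their derivations for completeness.

**(G) Gluing.** *If two open paths cross a rectangle vertically, and the rectangle is crossed horizontally in both directions, then the start of each path is connected to the end of the other.*

Two paths cannot exchange their left-right order without sharing a site. If the vertical paths meet, the claim is clear. Otherwise, each horizontal crossing meets them in turn, in its own direction.

**(B1) Rectangles.** *Fix $K$, on which the constants may depend.*

- *We have $w_m\asymp w_n$ for $n\le m\le Kn$.*
- *A rectangle of width in $[w_n/K,Kw_n]$ and height in $[n/K,Kn]$ is crossed vertically with probability in $[c,1-c]$, and from left to right with probability at most $1-c$.*
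- *A rectangle of width $d$ and height at most $Kn$ is crossed from left to right with probability at most $Ce^{-cd/w_n}$.*
- *A rectangle of width at most $2w_n$ and height at least $n$ is crossed from left to right with probability at least $c$.*

Stacking overlapping rectangles and using (G) and FKG gives $V(w_n,Kn)\ge c$. Independence of disjoint strips gives

$$
H(2kw_n,Kn)\le(1-c_K)^k,\qquad V(Kw_n,2kn)\le(1-c_K)^k .
$$

The first inequality yields the third claim. Comparing it with $H(3w_m,m)\ge c$ shows that $w_m\le Cw_n$ whenever $m\le Kn$, which yields the first claim. Comparing the second inequality with $V(w_m,m)\ge c$ shows that $w_m\ge Kw_n$ once $m/n$ is large enough.

For the second claim, apply these bounds and Eq. (S1) at scale $\lfloor n/M\rfloor$, with $M$ a large constant. The last claim follows directly from Eq. (S1). The parity of a rectangle's position costs at most one unit of width, which these margins absorb.

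**(B2) Confinement.** *Let $w_n/K\le a\le w_n$ and $I\subset[-a/2,a/2]$. Then*

$$
\mathbb P\big(I\times\{0\}\text{ reaches the top or a side of }[-a,a]\times[0,n]\big)\le C\,\mathbb P\big(I\times\{0\}\text{ reaches row }Kn\text{ inside }[-a,a]\big).
$$

Add to the first event vertical crossings of $\pm[a/2,a]\times[0,Kn]$ and both horizontal crossings of $[-a,a]\times[0,n]$. By FKG and (B1), this costs a constant factor. A path from $I$ to a side meets one of the vertical crossings, and a path to the top is glued to them. In both cases the second event occurs.

Taking $I=\{0\}$ gives $P_{Kn}\asymp P_n$. With Eq. (S2), this yields

$$
R_t\asymp w_t,\qquad N_t\asymp w_tP_t^2.\tag{S3}
$$

## S2. Time and place of extinction

Let $u_t(x)=\mathbb P(\xi_t=\{x\})$. In this section, $n=\lfloor t/4\rfloor$ and $w=w_n$.

### Upper bound

The next proof adapts to DP the counting argument that gives universal arm exponents in undirected planar percolation [13].

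**Lemma 1.** $\displaystyle u_t(x)\le C\,\frac{P_t}{t\,w_t}\,e^{-c|x|/w_t}$.

*Proof.* For a site $\zeta=(x,h)$, let $\Lambda_\zeta=[x-4w,x+4w]\times[h-2n,h+1]$. Call $\zeta$ a *peak* if some site $v$ on the bottom or a side of $\Lambda_\zeta$ has the following property: by open paths inside $\Lambda_\zeta$, it reaches $\zeta$ and no other site of rows $h$ and $h+1$. The probability $\pi$ of being a peak does not depend on $\zeta$.

We count the peaks in $W=[-w,w]\times[0,n]$. Let $W'=[-2w,2w]\times[-n,n]$. For each peak $\zeta\in W$, choose an open path from its site $v$ to $\zeta$ inside $\Lambda_\zeta$. Let $\gamma_\zeta$ be the part of this path from its last visit to the bottom or sides of $W'$.

These paths are disjoint. Suppose that $\gamma_\zeta$ meets $\gamma_{\zeta'}$, where $\zeta'\ne\zeta$ lies in a row $h'\ge h$. The part of $W'$ up to row $h+1$ is contained in $\Lambda_\zeta$. By switching to $\gamma_{\zeta'}$, the site $v$ of $\zeta$ then reaches, inside $\Lambda_\zeta$, either $\zeta'$ (if $h'=h$) or row $h+1$ (if $h'>h$). Both contradict the definition of a peak.

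Each $\gamma_\zeta$ crosses $[-2w,2w]\times[-n,0]$ vertically, or one of the strips $\pm[w,2w]\times[-n,n]$ horizontally. By (B1) and FKG, such a crossing exists with probability $q\le1-c$. By BK, the expected number of peaks in $W$ is at most $\sum_{k\ge1}q^k\le C$. Since $W$ has at least $nw$ sites,

$$
\pi\le C/(nw).
$$

Now suppose that $\xi_t=\{x\}$ and that both bonds leaving $\zeta=(x,t)$ are closed. This has probability $(1-p)^2u_t(x)$, and it implies three events:

1. The origin reaches the top or a side of $[-w,w]\times[0,n]$.
2. The site $\zeta$ is a peak. One may take for $v$ the last visit to the bottom or sides of $\Lambda_\zeta$ of a path from the origin to $\zeta$.
3. If $x>6w$, the strip $[w,x-4w]\times[0,t]$ is crossed from left to right. The mirror statement holds if $x<-6w$.

These events depend on disjoint sets of bonds. By (B2), the bound on $\pi$ and (B1), their probabilities are at most $CP_t$, $C/(nw)$ and $Ce^{-c|x|/w}$. ∎

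### Lower bound

**Lemma 2.** $P_t-P_{t+1}\ge cP_t/t$.

*Proof.* We build an environment above row $0$ in which all long-lived sites of an interval die in the same row. We then attach the seed below it, at the depth that gives lifetime exactly $t$.

Let $b=\lfloor w/2\rfloor$, $I_j=[-jb,jb]$ and $J=I_3\times\{0\}$. Let $L$ be the last row reached from $J$, and define two events:

- $\mathcal C$: the rectangle $I_2\times[-n,n]$ is crossed vertically.
- $\mathcal M$: all sites of $J$ that reach row $n$ reach the same subset of that row.

Both $L$ and $\mathcal M$ depend only on bonds above row $0$.

*Step 1.* Require a vertical crossing of $I_1\times[-n,n]$. Require also that, between rows $0$ and $n$, the strips $\pm[b,2b]$ and $\pm[3b,4b]$ have no horizontal crossing in either direction, and the strips $\pm[b,4b]$ have no vertical crossing. The two requirements involve disjoint bonds, and the second is decreasing. By (B1) and FKG, they hold together with probability at least $c$.

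A path from $J$ to row $n$ that leaves $I_2$ would contain one of the forbidden crossings. Hence, with probability at least $c$, the event $\mathcal C$ holds and every open path from $J$ to row $n$ stays in $I_2$.

*Step 2.* When $J$ reaches row $n$, let $\gamma_-$ and $\gamma_+$ be the leftmost and rightmost open paths from $J$ to that row. Their values are determined by the bonds, between rows $0$ and $n$, that lie on them or outside them. Condition on these paths and bonds, and suppose that both paths lie in $I_2$. All other bonds remain independent and open with probability $p$.

If $\gamma_-$ and $\gamma_+$ meet, every open path from $J$ to row $n$ passes through the meeting point, and $\mathcal M$ holds. Otherwise, let $\mathcal X$ be the increasing event that open paths in the region between them lead from $\gamma_-$ to $\gamma_+$ and from $\gamma_+$ to $\gamma_-$. In a fresh environment, any horizontal crossing of $I_2\times[0,n]$ contains such a path. So $\mathcal X$ has conditional probability at least $c$. By the argument for (G), $\mathcal X$ implies $\mathcal M$.

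Apply FKG to $\mathcal X$ and $\mathcal C$ under this conditioning, and average using Step 1. With probability at least $c$, both $\mathcal C$ and $\mathcal M$ hold and $J$ reaches row $n$ only inside $I_2$.

Independently, with probability at least $c$, the rectangle $I_3\times[n,2n]$ has no vertical crossing and the strips $\pm[2b,3b]\times[n,2n]$ have no horizontal crossing. In that case $n\le L<2n$. Therefore some $k\in[n,2n)$ satisfies

$$
\mathbb P(\mathcal C\cap\mathcal M\cap\{L=k\})\ge c/n.\tag{S4}
$$

*Step 3.* Let $v$ be the site of row $k-t$ at position $0$ or $1$, according to parity. Note that $2n<t-k\le4n$. Consider the following events below row $0$:

- The site $v$ reaches row $0$ inside $I_2$. By (B2), this has probability at least $cP_n$.
- The rectangle $I_2\times[-n,0]$ is crossed horizontally in both directions. This has probability at least $c$.
- The strips $\pm[2b,3b]\times[k-t,0]$ have no horizontal crossing. This has probability at least $c$.

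Condition on the bonds above row $0$. The event $\mathcal C$ and the first two events are increasing in the bonds of $I_2$ below row $0$, and the third event is independent of those bonds. By FKG and Eq. (S4), the three events occur together with $\mathcal C\cap\mathcal M\cap\{L=k\}$ with probability at least $cP_n/n$.

When they do, $v$ reaches row $n$ by (G), and all sites that it reaches in row $0$ belong to $J$. By $\mathcal M$, it reaches the same subset of row $n$ as $J$ does. Its last row is therefore $k$, exactly $t$ steps above $v$. By translation invariance, that event has probability $P_t-P_{t+1}$. ∎

## S3. Rényi entropies and the $\ell_2$ coherence

Write $T(B|A)=\langle B|\phi_A\rangle^2$ for the classical transition probability. Let $A$ and $A'$ be independent copies of $\xi_{t-1}$. Equations (1) and (2) give

$$
\Gamma_t=\mathbb E\big[\langle\phi_A|\phi_{A'}\rangle^2-T(\emptyset|A)\,T(\emptyset|A')\big].\tag{S5}
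$$

### Proof of the Proposition

The bracket in Eq. (S5) is at most $1$, and it vanishes if $A$ or $A'$ is empty. Hence $\Gamma_t\le P_{t-1}^2$. In both models, the site to the left of the leftmost particle is occupied in the next row with probability $p_1$. So $P_t\ge p_1P_{t-1}$, and $\Gamma_t=O(P_t^2)$.

The largest eigenvalue $\lambda$ of $\rho_t$ satisfies $1-P_t\le\lambda\le({\rm Tr}\rho_t^2)^{1/2}$, which gives $1-\lambda=P_t+O(P_t^2)$. For $\alpha>1$,

$$
\lambda^\alpha\le{\rm Tr}\rho_t^\alpha\le\lambda^\alpha+(1-\lambda)^\alpha .
$$

Thus ${\rm Tr}\rho_t^\alpha=1-\alpha P_t+o(P_t)$, as required. ∎

### Lower bound on the coherence

Let $\partial A=\{x\pm1:x\in A\}$. For $y\in\partial A$ we have $p_y\ge p$ and $1-p_y\ge(1-p)^2$, while $p_y=0$ for all other $y$. The identity $T(\{y\}|A)=T(\emptyset|A)\,p_y/(1-p_y)$ then has two consequences:

$$
\langle\{y\}|\rho_t|\emptyset\rangle=\mathbb E\sqrt{T(\{y\}|A)\,T(\emptyset|A)}\ge(1-p)\,u_t(y),
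\qquad
\sum_yu_t(y)\ge p\,(P_{t-1}-P_t).
$$

By Lemma 2, the last sum is at least $cP_t/t$. By Lemma 1, the terms with $|y|>Kw_t$ contribute at most half of this amount when the constant $K$ is large. The Cauchy-Schwarz inequality gives

$$
C_2\ge2(1-p)^2\sum_{|y|\le Kw_t}u_t(y)^2\ge c\,\frac{P_t^2}{t^2w_t}.\tag{S6}
$$

### Upper bound on the coherence

We first show that configurations with many particles are exponentially suppressed. The bracket in Eq. (S5) vanishes if $\partial A\cap\partial A'=\emptyset$. Moreover, each site of the symmetric difference $D=\partial A\,\triangle\,\partial A'$ contributes a factor of at most $1-p$ to the squared overlap. Hence

$$
\Gamma_t\le\mathbb E\big[(1-p)^{|D|};\ \partial A\cap\partial A'\ne\emptyset\big].\tag{S7}
$$

Let $B$ and $B'$ be the configurations of the two copies at time $t-2$. Select every second particle of $B$. This gives at least $|B|/2$ positions $x$, for which the pairs $\{x-1,x+1\}$ are disjoint.

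Given $B$, $B'$ and $A'$, the events $\{x\in\partial A\}$ for the selected positions are independent. Each has probability between $p$ and $1-(1-p)^4$. Each selected position therefore lies in $D$ with probability at least $(1-p)^4$, and

$$
\mathbb E\big[(1-p)^{|D|}\,\big|\,B,B'\big]\le\big[1-p(1-p)^4\big]^{|B|/2}.
$$

The same bound holds with $B'$ in place of $B$. Their geometric mean is $\mu^{|B|+|B'|}$, where $\mu=[1-p(1-p)^4]^{1/4}<1$.

The condition in Eq. (S7) requires some $x\in B$ and $x'\in B'$ with $x-x'\in\{0,\pm2,\pm4\}$. Consequently

$$
\Gamma_t\le\sum_{|x-x'|\le4}f(x)f(x')\le5\sum_xf(x)^2,\qquad f(x)=\mathbb E\big[\mu^{|\xi_{t-2}|};\ x\in\xi_{t-2}\big].\tag{S8}
$$

Next we compare $f$ with a single-particle probability. Since $P_\tau\to0$, we can fix an even $\tau$ with $1-P_\tau\ge\mu$. Start the process from a finite set $B\ni x$, and fix a path $\gamma$ from $(x,0)$ to $(x,\tau)$. Require that:

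- the path $\gamma$ is open;
- the other $\tau$ bonds leaving its first $\tau$ sites are closed;
- no site of $B$ reaches row $\tau$ without using a bond of $\gamma$.

The last two requirements are intersections of decreasing events that do not involve the bonds of $\gamma$. By FKG, all three hold with probability at least $[p(1-p)]^\tau\mu^{|B|}$. An open path that uses a bond of $\gamma$ must then follow $\gamma$ to its end, so the configuration after $\tau$ steps is $\{x\}$.

The Markov property now gives $f(x)\le Cu_{t-2+\tau}(x)$. Inserting Lemma 1 into Eq. (S8), we obtain

$$
\Gamma_t\le C\,\frac{P_t^2}{t^2w_t}.
$$

Together with Eqs. (2), (S3) and (S6), this proves Eq. (3). ∎

## S4. Von Neumann entropy and relative entropy of coherence

### Survival of a block and growth of the particle number

A *block* of length $\ell=2\cdot3^j$ is a half-open interval of that length. It contains $3^j$ sites in each row. Let $Q_n(\ell)$ be the probability that a block in row $0$ reaches row $n$.

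**Lemma 3.** There are $\epsilon>0$ and $0<c_0\le1/2$ such that $Q_n(\ell)^2\le C\ell^{1-\epsilon}P_n^2$ for all block lengths $\ell\le c_0w_n$.

*Proof.* Call a block in row $0$ *spanned* if one of its sites lies on an open path from row $-n$ to row $n$. Let $g(\ell)$ be the probability of this event. Then $g(\ell)\le Q_n(\ell)^2\le\ell^2P_n^2$, which settles the claim for bounded $\ell$.

For large $\ell$, let $s$ be the first time with $w_s\ge2\ell$. By (B1), $w_s\asymp\ell$, and $2s\le n$ if $c_0$ is small. Take three consecutive blocks $I_-,I_0,I_+$ with union $U$, and require the following increasing events:

- The rectangles $I_\pm\times[-2s,2s]$ have vertical crossings $\gamma_\pm$.
- The four layers $U\times[is,(i+1)s]$, with $i=-2,-1,0,1$, are crossed horizontally in both directions.
- The set $I_0\times\{s\}$ reaches row $n$, and $I_0\times\{-s\}$ is reached from row $-n$.

By FKG and (B1), they hold together with probability at least $cQ_n(\ell)^2$.

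The path from $I_0\times\{s\}$ either meets one of $\gamma_\pm$ by row $2s$, or stays between them and is glued to them in the top layer. In both cases, the site of $\gamma_-$ or of $\gamma_+$ in row $s$ reaches row $n$. Gluing in the layer $[0,s]$ shows that the sites of *both* paths in row $0$ reach row $n$. The time-reversed argument shows that both are reached from row $-n$.

Thus $I_-$ and $I_+$ are both spanned with probability at least $cQ_n(\ell)^2\ge c\,g(\ell)$. It follows that

$$
g(\ell)\ge cQ_n(\ell)^2,\qquad g(3\ell)\le(3-c)\,g(\ell).
$$

Iterating the second inequality from a fixed length gives $g(\ell)\le C\ell^{1-\epsilon}P_n^2$, with $3^{1-\epsilon}=3-c$. The first inequality then proves the lemma. ∎

For the largest admissible $\ell$ we have $\ell\asymp w_n$, so $Q_n(\ell)\ge c$ by (B1). Lemma 3 and Eqs. (S1) and (S3) give

$$
N_n\asymp w_nP_n^2\ge c\,w_n^{\epsilon},\qquad w_n\ge cP_n^{-2}\ge c\,n^{2\epsilon_0}.\tag{S9}
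$$

This proves the last statement of the Theorem.

### Upper bounds

Both $S_1$ and $C_{\rm rel}$ are non-negative, and their sum is the Shannon entropy $S(\rho_t^{\rm cl})$ of $\xi_t$. It suffices to bound this sum.

Cover the light cone in row $t$ by a ternary tree of blocks of lengths $\ell_j=2\cdot3^j$, with $O(\ln t)$ levels. Let $m_j$ be the expected number of level-$j$ blocks that meet $\xi_t$. Reveal the occupied blocks from the root downwards. Each occupied block has seven possible patterns of occupied sub-blocks, so the chain rule gives

$$
S(\rho_t^{\rm cl})\le\ln2+\ln7\sum_{j\ge1}m_j.\tag{S10}
$$

Let $n=\lfloor t/4\rfloor$ and $w=w_n$. Consider a block $I$ of length $\ell\le c_0w$, with $x$ an integer nearest to its centre. If $I$ meets $\xi_t$, three independent events occur:

1. The origin reaches the top or a side of $[-w,w]\times[0,n]$.
2. The set $I\times\{t\}$ is reached from the bottom or a side of $[x-w,x+w]\times[t-n,t]$.
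3. If $|x|>3w$, the strip of height $t$ between these two rectangles is crossed horizontally, away from the origin.

By (B1), (B2) and time reversal,

$$
\mathbb P(I\cap\xi_t\ne\emptyset)\le CP_t\,Q_n(\ell)\,e^{-c|x|/w}.
$$

Summing over the blocks of one level and using Lemma 3, we find

$$
m_j\le C\,\frac{w}{\ell_j}\,\ell_j^{1/2}P_t^2\le CN_t\,\ell_j^{-1/2}\qquad(\ell_j\le c_0w).
$$

Since $m_j$ is non-increasing in $j$, the remaining levels contribute at most $CN_tw^{-1/2}\ln t$. By Eq. (S9) this is $o(N_t)$, and $N_t\to\infty$. Equation (S10) therefore gives $S_1+C_{\rm rel}\le CN_t$.

### Lower bound on the entanglement entropy

Equation (1) is an ensemble of pure states labelled by $\xi_{t-1}$. Measuring all occupations yields $\xi_t$. Holevo's bound [14] and the Markov property give

$$
S_1\ge I(\xi_{t-1}:\xi_t)\ge I(\xi_{t-1}:\xi_t\,|\,\xi_{t-2}),
$$

where $I(\cdot:\cdot)$ denotes classical mutual information.

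Given $\xi_{t-2}=B$, the occupations $X_y$ in row $t-1$ are independent. The conditional mutual information is therefore at least $\sum_{y\in\partial B}I(X_y:Y_{y+1})$, where $Y_{y+1}$ is the occupation of site $y+1$ in row $t$.

Each pair $(X_y,Y_{y+1})$ with $y\in\partial B$ has one of finitely many joint laws. None of these is a product law, because $0<p_1<p_2<1$. Every term is thus at least $c$. Using $\xi_{t-1}\subset\partial\xi_{t-2}$ and $N_t\le2N_{t-1}$, we obtain

$$
S_1\ge c\,\mathbb E|\partial\xi_{t-2}|\ge cN_{t-1}\ge cN_t/2 .
$$

### Lower bound on the relative entropy of coherence

Let $\Delta_E$ denote complete dephasing of the sites in $E$. Dephasing the sites one at a time gives

$$
C_{\rm rel}=\sum_yS\big(\Delta_{<y}\rho_t\,\big\|\,\Delta_{\le y}\rho_t\big)\ge\sum_yS\big(\Delta_{\ne y}\rho_t\,\big\|\,\rho_t^{\rm cl}\big).
$$

The inequality is the monotonicity of relative entropy under $\Delta_{>y}$ [14].

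The state $\Delta_{\ne y}\rho_t$ is a direct sum of $2\times2$ matrices, labelled by the configuration $B$ of the other sites. By Eq. (1), their traces and off-diagonal entries are

$$
r_y(B)=\mathbb P(\xi_t\setminus\{y\}=B),\qquad b_y(B)=\mathbb E\Big[\sqrt{p_y(1-p_y)};\ \xi_t\setminus\{y\}=B\Big],
$$

where $p_y=p_y(\xi_{t-1})$. The quantum Pinsker inequality [14], applied to each matrix, gives

$$
C_{\rm rel}\ge2\sum_{y,B}\frac{b_y(B)^2}{r_y(B)} .
$$

Keep only the terms with $y+2\in B$. For these terms,

$$
\sum r_y(B)=N_t,\qquad
\sum b_y(B)\ge\sqrt p\,(1-p)\sum_y\mathbb P(y+1\in\xi_{t-1},\ y+2\in\xi_t)\ge p^{3/2}(1-p)\,N_{t-1}.
$$

The Cauchy-Schwarz inequality now gives

$$
C_{\rm rel}\ge2p^3(1-p)^2\,\frac{N_{t-1}^2}{N_t}\ge cN_t .
$$

This proves Eq. (4) and completes the proof of the Theorem. ∎
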